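\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Entropic order in the arithmetic Ising model]
{Entropic order in the arithmetic Ising model: the exact critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of non-negative integer spins on $\Z^d$, $d\geq2$, with energy
$\mu\sum n_x+U\sum n_xn_y$ is studied. It is proven that the Gibbs measure is
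unique at every temperature if $U\leq\mu/d$, and that there is checkerboard
order at all sufficiently high temperatures if $U>\mu/d$. For $d=2$, this
confirms the value $U_c=\mu/2$ predicted by Huang, Komargodski, Lucas, Popov and
Sulejmanpasic. The order is also established for the corresponding lattice
bosons, for all $U>\mu/d$ and hopping of any strength. In the second part of the
paper, a non-Gaussian height field describing the model at infinite temperature
is shown to be pinned by an arbitrarily weak exponential attraction. In the
planar case, this requires explicit two-sided bounds on its fluctuations.
\end{abstract}

\maketitle

\section{Introduction and paper overview}

\subsection{Introduction}

Lattice systems with bounded short-range interactions are disordered at high
temperature. Unbounded spins can behave differently: if some of them stay small,
the others can fluctuate so widely that the total entropy increases. Han, Huang,
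Komargodski, Lucas and Popov \cite{HHKLP} called this \emph{entropic order}.
They proposed a model of it with spins $n_x\in\N_0=\{0,1,\dots\}$ and repulsion
$Un_x^pn_y^p$, $p=2$. For $p>1$, a checkerboard has more entropy per site than a
homogeneous state, and the difference diverges with the temperature. Order in
this regime was proven by Andriolo, Nguyen, Richards and Sulejmanpasic
\cite{ANRS}, and for a related class of models by Mehta \cite{Me}.

The usual density--density repulsion corresponds to the borderline value $p=1$,
\begin{equation}\label{H}
H(n)=\mu\sum_x n_x+U\sum_{\langle x,y\rangle}n_xn_y,\qquad \mu,U>0 .
\end{equation}
Here the two entropies differ only by a constant. Huang, Komargodski, Lucas,
Popov and Sulejmanpasic \cite{HKLPS} introduced \eqref{H} as the
\emph{arithmetic Ising model}, together with a quantum version of extended
Bose--Hubbard type; see also \cite{DKS}. Three questions arise from these works.
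\begin{itemize}
\item On $\Z^2$, mean-field theory, an expansion in the inverse number of
particle species, and simulations suggest that the critical coupling at infinite
temperature is $U_c=\mu/2$. Whether this is exact was left open in \cite{HKLPS}.
The Peierls argument of \cite{ANRS} for $p=1$ concerns only $U\gg\mu$.
\item Is there any $U>0$ for which the system remains disordered? This is left
open in \cite{ANRS}, where a heuristic in favor of order for all $U$ is weighed
against the simulations.
\item Does the order survive quantum hopping, as predicted in \cite{HKLPS}?
\end{itemize}
We answer all three in the affirmative, in every dimension $d\geq 2$ and with
$U_c=\mu/d$.

\subsection{The paper overview}

Theorem \ref{T1} in Section \ref{S2} is the result for the classical model. Its
uniqueness part follows from monotonicity and an equipartition identity, and is
proven there. Theorem \ref{T2} in Section \ref{S3} extends the ordering part to
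the quantum model.

The proof of order rests on the following picture. When all spins are large, sums
can be replaced by integrals. The model then has a scaling symmetry, a form of
which was noticed in \cite{HKLPS}, and the logarithms of the spins form a height
field. The two checkerboards act on this field as two distant walls. Because the
spins are discrete, the walls are attractive exactly when $U>\mu/d$. Theorem
\ref{T3} states that any such attraction pins the field. In Section \ref{S4} we
deduce Theorem \ref{T2} from this by a contour argument on two scales.

Section \ref{S5} contains the proof of Theorem \ref{T3} and can be read
independently. For $d\geq3$ the field is localized, and a moment estimate
suffices. For $d=2$ it is rough, and the theory of critical wetting \cite{BHL}
predicts that a weak attraction pins it only if it is stiff enough. We therefore
have to estimate its fluctuations with explicit constants, see \eqref{num}.

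\section{The setup and the basic theorem}\label{S2}

\subsection{The model}

Let $d\geq 2$, and let $A$ and $B$ be the sets of even and odd sites of $\Z^d$.
For an inverse temperature $\beta>0$, put
\[
a=\frac{\mu}{2dU},\qquad t=\beta U,\qquad m_x=n_x+a,\qquad
S_x=t\sum_{y\sim x}m_y .
\]
Up to a constant, $\beta H=t\sum_{\langle x,y\rangle}m_xm_y$. The condition
$U>\mu/d$ is the same as $a<1/2$. A \emph{Gibbs measure} is any probability
measure on $\N_0^{\Z^d}$ that solves the DLR equations for $\beta H$. No growth
condition is imposed. Given the other spins, $n_x$ is geometric with ratio
$e^{-S_x}\leq e^{-\beta\mu}$. Hence finite-volume Gibbs measures are tight as the
volume grows, and their limit points are Gibbs measures.

Summation over one spin gives $\sum_{m\in a+\N_0}e^{-mS}=\psi(S)/S$, where
\begin{equation}\label{psi}
\psi(S)=e^{(1/2-a)S}\,\frac{S/2}{\sinh (S/2)} .
\end{equation}
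Thus $\psi$ is the ratio of this sum to the corresponding integral over
$(0,\infty)$.

\subsection{The basic result}

\begin{theorem}[{\sc Basic}]\label{T1}
{\rm (i)} If $U\leq\mu/d$, there is exactly one Gibbs measure for every
$\beta>0$.

{\rm (ii)} Let $U>\mu/d$ and $\delta>0$. There are $K,\beta_0>0$ such that, for
every $\beta<\beta_0$, some Gibbs measure $\nu$ satisfies
\begin{equation}\label{order}
\nu\big(K^{-1}\leq\beta n_x\leq K\big)\geq1-\delta,\qquad
\nu(n_y\leq K)\geq1-\delta
\end{equation}
for all $x\in A$ and $y\in B$.
\end{theorem}

For $\delta<1/2$ and small $\beta$, the measure in (ii) differs from its
translate by a unit vector $e_1$. Thus the model has a phase transition at some
temperature if and only if $U>\mu/d$. Part (ii) will follow from Theorem
\ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Write $n\preceq n'$ if $n\leq n'$ on $A$ and $n\geq n'$ on $B$. The one-site
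conditional laws are monotone for this order, so the finite-volume measures are
monotone in the boundary condition, see \cite{GHM}. An $\ell^1$-ball of even
radius about $0$ has its outer boundary in $B$, and for it the zero boundary
condition is maximal. The corresponding measures therefore decrease to a Gibbs
measure $\nu^+$ that dominates all Gibbs measures. By maximality, $\nu^+$ is
invariant under the lattice automorphisms that preserve $A$, and its translate
$\nu^-$ by $e_1$ is the minimal Gibbs measure.

Given the other spins, the expectation of $m_xS_x$ is $g(S_x)$, where
\[
g(S)=(a-1/2)S+(S/2)\coth(S/2).
\]
The automorphisms preserving $A$ act transitively on edges. Hence
\[
\nu^+[g(S_0)]=2dt\,\nu^+[m_0m_{e_1}]=\nu^+[g(S_{e_1})]=\nu^-[g(S_0)]<\infty .
\]
In a monotone coupling of $\nu^+$ and $\nu^-$ we have $S_0^+\leq S_0^-$. For
$a\geq1/2$ the function $g$ is strictly increasing, so $S_0^+=S_0^-$ almost
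surely. The two configurations thus agree at the neighbors of $0$. By symmetry,
all one-site marginals of $\nu^+$ and $\nu^-$ coincide, and so $\nu^+=\nu^-$.
\end{proof}

\section{Extension to lattice bosons}\label{S3}

Let $R\subset\Z^d$ be finite, and let $H_R$ be the sum of the terms of \eqref{H}
that involve $R$, with given values of the spins outside $R$. On
$\ell^2(\N_0^R)$, with annihilation operators $b_x$ and $n_x=b_x^*b_x$, the
quantum model of \cite{HKLPS} is
\[
\widehat H_R=H_R-W_R,\qquad
W_R=J\sum_{\langle x,y\rangle\subset R}(b_x^*b_y+b_y^*b_x)
+\kappa\sum_{x\in R}(b_x+b_x^*).
\]
We fix arbitrary $J,\kappa\geq0$. The operator $W_R(1+H_R)^{-1/2}$ is bounded,
so $\widehat H_R$ is self-adjoint and $Z_R=\Tr e^{-\beta\widehat H_R}$ is
finite.

Let $\sigma$ be the configuration equal to $\lfloor1/t\rfloor$ on $A$ and to $0$
on $B$. Let $\Lambda=\Lambda_N=(-N,N)^d\cap\Z^d$. By $\nu_N$ we denote the joint
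law of the occupation numbers in the state
$e^{-\beta\widehat H_\Lambda}/Z_\Lambda$ with boundary condition $\sigma$.

\begin{theorem}[{\sc Extended}]\label{T2}
{\rm (i)} If $U\leq\mu/d$, then
\[
\lim_{\beta\to0}\ \limsup_{N\to\infty}\ \frac{\beta}{|\Lambda_N|}
\sum_{x\in\Lambda_N}\nu_N[n_x]=0 .
\]

{\rm (ii)} Let $U>\mu/d$ and $\delta>0$. There are $K,\beta_0>0$ and $L\in\N$
such that $\nu_N$ satisfies \eqref{order} for all $\beta<\beta_0$, $N\in L\N$,
$x\in A\cap\Lambda_N$ and $y\in B\cap\Lambda_N$.
\end{theorem}

Two comments are in order.
\begin{itemize}
\item Taking $J=\kappa=0$ and a limit point of $\nu_N$, we obtain Theorem
\ref{T1}(ii).
\item By (i), the solid described by \eqref{order} does not occur for
$U\leq\mu/d$. Its threshold is therefore independent of $J$ and $\kappa$.
Uniqueness of the equilibrium state for $U\leq\mu/d$ is proven here only for the
classical model.
\end{itemize}

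\section{Partition functions and contours}\label{S4}

Below, $c$ and $C$ are positive constants that depend only on
$d,U,\mu,J,\kappa$. Further dependence is shown by subscripts. For a large
integer $\ell$, we write $\delta_\ell$ for any quantity of the form
$C\ell^{-1}\log\ell$. The parameter $t$ is always chosen last, and is as small as
needed.

\subsection{Cell estimates}

For an edge $e=\langle x,y\rangle$, put
\[
w_e=\log(tm_xm_y),\qquad V_e=e^{w_e}-\frac{w_e}{2d}\ \geq\ c\,(1+|w_e|+e^{w_e}).
\]
Let $\lambda$ be the measure with mass $1/m$ at each $m\in a+\N_0$. We have
$\lambda([m/2,m])\leq C$ for all $m>0$, and $\lambda([m/2,m])\geq c$ for
$m\in a+\N_0$. In particular,
\begin{equation}\label{tree}
\sup_{m_y}\int e^{-sV_e}\lambda(dm_x)\leq C/s,\qquad 0<s\leq1 .
\end{equation}
For finite $R$, let $V_R$ be the sum of $V_e$ over the edges meeting $R$, and let
$\partial R$ be the set of edges $\langle x,y\rangle$ with $x\in R$,
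$y\notin R$. Then
\begin{equation}\label{id}
e^{-V_R}\prod_{x\in R}m_x^{-1}
=\chi_R\exp\Big(-\sum_{e\cap R\neq\emptyset}e^{w_e}\Big),\qquad
\chi_R=t^{|R|/2}\prod_{\langle x,y\rangle\in\partial R}(\sqrt t\,m_y)^{1/(2d)} .
\end{equation}
We use only boundary conditions with $n\leq1/t$. For these, the sum in
\eqref{id} equals $\beta H_R+O(t|R|+|\partial R|)$.

A \emph{cell} is a cube $Q=\ell j+\{0,\dots,\ell\}^d$, $j\in\Z^d$. Its interior
is $Q^\circ=\ell j+\{1,\dots,\ell-1\}^d$. Let
$\cE_Q=\sum_{e\subset Q}V_e/k_e$, where $k_e$ is the number of cells containing
$e$. For values $\omega$ of $m$ on $Q\setminus Q^\circ$ and a function $F\geq0$
of the configuration in $Q$, set
\[
z(\omega;F)=\int Fe^{-\cE_Q}\,d\lambda^{Q^\circ},\qquad
z(\omega)=z(\omega;1),\qquad z_*=\sup_\omega z(\omega).
\]
Define $z_*^0$ in the same way for continuous spins $m\in(0,\infty)$, with
$dm/m$ in place of $\lambda$. By scaling, $z_*^0$ depends on neither $t$ nor $a$.

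The values $n=0$ on $B$ and $tm\in[1,2]$ on $A$ are called \emph{standard}.
Restriction to them gives $z_*\geq e^{-C\ell^d}$. Applying \eqref{tree} along a
spanning forest rooted in $Q\setminus Q^\circ$ gives
$z(\omega;e^{\cE_Q/2})\leq e^{C\ell^d}$. Hence there is $K_1$, independent of
$\ell$ and $t$, such that
\begin{equation}\label{rough}
z\big(\omega;e^{\cE_Q/4}\mathbf 1\{\cE_Q>K_1\ell^d\}\big)\leq e^{-\ell^d}z_*,
\qquad z\big(\omega;e^{2\cE_Q/\ell}\big)\leq e^{\delta_\ell\ell^d}z_* .
\end{equation}
The second bound follows from the first. We take $K_1$ so large that also
$\cE_Q(\sigma)\leq K_1\ell^d$.

A configuration is \emph{$K$-regular of sign $+$} if $n\leq K$ on $B$ and
$K^{-1}\leq tm\leq K$ on $A$. Sites of $A$ are then called \emph{major} and
sites of $B$ \emph{minor}. For sign $-$ the roles of $A$ and $B$ are exchanged.

Let $\cQ(R)$ be the set of cells $Q$ such that $Q^\circ\subset R$ and the
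boundary condition equals $\sigma$ on $Q\setminus R$. Note that
$\ell^d|\cQ(R)|$ differs from $|R|$ by at most $C_\ell|\partial R|$.

\begin{lemma}\label{Lglue}
{\rm (a)} For any functions $F_Q\geq0$ of the configurations in the cells,
\[
\int e^{-(1-1/\ell)V_R}\prod_{Q\in\cQ(R)}F_Q\,d\lambda^R\leq
e^{\delta_\ell|R|+C_\ell|\partial R|}\prod_{Q\in\cQ(R)}
\sup_\omega z\big(\omega;F_Qe^{2\cE_Q/\ell}\big).
\]
{\rm (b)} Suppose that $z(\omega)\geq z_*/2$ for some $K$-regular $\omega$. Then,
with boundary condition $\sigma$,
\[
\int e^{-V_R}d\lambda^R\geq
z_*^{|R|/\ell^d}e^{-\delta_\ell|R|-C_{\ell,K}|\partial R|}.
\]
\end{lemma}

\begin{proof}
(a) At most $C|R|/\ell+C_\ell|\partial R|$ sites of $R$ lie outside the
interiors of the cells of $\cQ(R)$. Since $d\geq2$, they can be joined to $R^c$
by a forest $\mathcal F$ that is rooted in $R^c$ and avoids these interiors. We
have
\[
(1-1/\ell)V_R\geq(1-2/\ell)\sum_{Q\in\cQ(R)}\cE_Q
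+\frac1\ell\sum_{e\in\mathcal F}V_e-C_\ell|\partial R| .
\]
Integrate first over the interiors, and then along $\mathcal F$ using
\eqref{tree}.

(b) Extend $\omega$ to the faces of all cells by reflections. If its sign is $-$,
shift this pattern and the cells by $e_1$, so that the sign becomes $+$. On the
faces of the cells contained in $R$, restrict $m_x$ to $[\omega_x/2,\omega_x]$.
Lowering $w_e$ by $s$ raises $V_e$ by at most $s/(2d)$. The integral over each
interior is therefore at least $e^{-C\ell^{d-1}}z(\omega)$. Give standard values
to the remaining sites of $R$. Each restricted site has $\lambda$-mass at least
$c$. At most $C_\ell|\partial R|$ edges are not fully counted in the cells, and
each of them has $V_e\leq C_K$.
\end{proof}

\begin{lemma}\label{Lgap}
{\rm (a)} For every $a>0$,
\[
z\big(\omega;\mathbf 1\{n\geq1\text{ on }Q^\circ\}\big)\leq z^0_*,\qquad
z_*\leq(\sup\psi)^{\ell^d}z^0_*,\qquad \liminf_{t\to0}z_*\geq z_*^0 .
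\]
{\rm (b)} If $a<1/2$, there is $c_0>0$ such that $z_*\geq e^{c_0\ell^d}z_*^0$ for
all large $\ell$ and all $t<t_0(\ell)$.
\end{lemma}

\begin{proof}
(a) Use \eqref{id} with $R=Q^\circ$. In each single variable, the summand is a
multiple of $e^{-mS}$. Its sum over $m\geq a+1$ is at most its integral over
$(0,\infty)$, and its full sum is at most $\sup\psi\geq1$ times this integral.
Replacing the sums by integrals one at a time gives the first two bounds. The
third follows by Riemann sums in the variables $\sqrt t\,m_x$.

(b) Take the torus $\T$ and the interval $I$ of Theorem \ref{T3} below, with $N$
a large multiple of $2\ell$. Put $h_x=\log(tm_x)$ on $A$, let $\bar h$ be the
average of $h$, and let
\[
Z'=\int\mathbf 1\{\bar h\in I\}e^{-V_\T}d\lambda^\T .
\]
After summation over $B$, by \eqref{id} and \eqref{psi}, $Z'$ is a Riemann sum in
the variables $tm_x$ for the left side of \eqref{pin}. So
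$\liminf_{t\to0}Z'\geq e^{c_1|\T|}\mathcal Z_1$.

Since $|h_0-\bar h|\leq CV_\T$, we have
$\mathbf 1\{\bar h\in I\}e^{-V_\T/\ell}\leq
e^{-c\operatorname{dist}(h_0,I)/\ell}$. The integral of the right side with
respect to $\lambda(dm_0)$ is at most $C\ell$. The proof of Lemma
\ref{Lglue}(a), with a tree rooted at $0$, and \eqref{rough} now give
$Z'\leq z_*^{|\T|/\ell^d}e^{\delta_\ell|\T|}$.

For continuous spins, with $m_0$ restricted to any interval $[s/2,s]$, the
integral of $e^{-V_\T}$ equals $\mathcal Z_1\log2$. The reflection argument of
Lemma \ref{Lglue}(b) has no boundary terms on $\T$, and gives
$\mathcal Z_1\geq(z_*^0)^{|\T|/\ell^d}e^{-\delta_\ell|\T|}$. The three bounds
together prove the claim with $c_0=c_1/2$.
\end{proof}

A cell is \emph{typical} if $\cE_Q\leq K_1\ell^d$ and $n_x=0$ for some
$x\in Q^\circ$. Its configuration is then $K_\ell$-regular for a constant
$K_\ell$. Let $\cP_Q=0$ if $Q$ is typical and $\cP_Q=\cE_Q$ otherwise. For
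$a<1/2$, put $\gamma=\min\{c_0/K_1,1/8\}$. By \eqref{rough} and Lemma
\ref{Lgap},
\begin{equation}\label{pen}
z\big(\omega;e^{\gamma\cP_Q+2\cE_Q/\ell}\big)\leq e^{\delta_\ell\ell^d}z_* .
\end{equation}
By the same bounds, atypical configurations contribute less than $z_*/2$ to any
$z(\omega)$. Hence, for $a<1/2$, Lemma \ref{Lglue}(b) applies with $K=K_\ell$.

\subsection{Paths and good blocks}

The matrix elements of $W_R$ are non-negative. The Dyson series therefore
represents $Z_R$ as the total weight of piecewise constant periodic paths
$n:[0,\beta]\to\N_0^R$. The weight is $\exp(-\int_0^\beta H_R(n(s))ds)$ times the
product of the matrix elements of $W_R$ at the jumps. The measure $\nu_N$ is the
law of $n(0)$ under the normalized weight in $\Lambda$. Keeping only constant
paths, we get from \eqref{id} and Lemma \ref{Lglue}(b), under the hypotheses of
the latter,
\begin{equation}\label{low}
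\chi_RZ_R\geq z_*^{|R|/\ell^d}e^{-\delta_\ell|R|-C_{\ell,K}|\partial R|}.
\end{equation}

By the Schur test, $b_x^*b_y+b_y^*b_x$ and $b_x+b_x^*$ are bounded as forms by
$C\sqrt{m_xm_y}\leq Ct^{-1/2}V_{\langle x,y\rangle}$. Let $W'$ be obtained from
$W_R$ by multiplying its terms by numbers in $[0,t^{-1/4}]$. Then
$\beta W'\leq Ct^{1/4}V_R\leq V_R/\ell$. Let $F\geq0$ be a function of the
occupation numbers at sites on which $W'$ does not act. Fixing these numbers and
applying the min--max principle, we obtain
\begin{equation}\label{up}
\chi_R\Tr\big(Fe^{-\beta(H_R-W')}\big)\leq e^{C(t|R|+|\partial R|)}
\int Fe^{-(1-1/\ell)V_R}d\lambda^R .
\end{equation}

Let $L$ be a large multiple of $\ell$, and let $\eta>0$ be small. A \emph{block}
is a cube $Lj+\{0,\dots,L\}^d$. It is \emph{good} for a path if no jump involves
any of its sites and the sum of $\cP_Q$ over its cells is at most $\eta L^d$.
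Otherwise it is \emph{bad}. Two blocks are \emph{adjacent} if they intersect.

\begin{lemma}\label{Lgood}
The configuration in a good block is $K_{\ell,L}$-regular of a unique sign, and
adjacent good blocks have the same sign. Moreover, in a good block,
\begin{equation}\label{depth}
\sum_{x\ \mathrm{minor}}\log(m_x/a)\leq C_\ell L^d+C\eta^{1+1/d}L^{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cE_Q\geq c\ell^d$, the atypical cells cover at most $C\eta L^d$ sites.
So the block contains a typical cell. The sum of $|w_e|$ over the block is at
most $CL^d$, hence the block is $K_{\ell,L}$-regular with the sign of that cell.
For small $t$, no site can meet the regularity conditions for both signs. This
proves the claims about signs, and shows that all typical cells of the block have
its sign.

Put $u_x=\log(m_x/a)$ at minor sites and $u_x=-\log(atm_x)$ at major ones. Then
$|u_x-u_y|=|w_{\langle x,y\rangle}|$, and $u\leq C_\ell$ on typical cells. The
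function $f=(u-C_\ell)_+$ is supported on at most $C\eta L^d$ sites, and
$\|\nabla f\|_1\leq C\eta L^d$. Since $f$ vanishes on half of the cube, the
Sobolev inequality $\|f\|_{d/(d-1)}\leq C\|\nabla f\|_1$ applies. H\"older's
inequality then gives $\|f\|_1\leq C(\eta L^d)^{1+1/d}$.
\end{proof}

\subsection{The contour estimate}

Let $N\in L\N$, and extend paths by $\sigma$ outside $\Lambda$. All blocks not
contained in $[-N,N]^d$ are then good, of sign $+$. We use the following fact,
see \cite{Ti}. If a set of blocks and its complement are both connected, then the
blocks of the set that are adjacent to the complement form a connected set.

Let $\Gamma$ be a connected component of bad blocks. In each component of its
complement, the blocks adjacent to $\Gamma$ are good and connected, so they share
a sign. We assign this sign to that component. We call $\Gamma$ a \emph{contour}
if the infinite component has sign $+$.

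\begin{lemma}\label{Lpeierls}
Let $a<1/2$. One can fix $\eta$ and $\ell$ so that the following holds for all
large $L\in\ell\N$ and $t<t_0(L)$. Any given set $\Gamma$ of blocks is a contour
with probability at most $\exp(-\gamma\eta L^d|\Gamma|/2)$, uniformly in
$N\in L\N$.
\end{lemma}

\begin{proof}
We cut out a neighborhood of $\Gamma$ and shift the components of sign $-$, as in
Dobrushin's argument for the hard-core gas \cite{Do}. Fix the signs of the
components; there are at most $C^{|\Gamma|}$ choices. Let $\rho(x)$ be the
$\ell^\infty$-distance from $x$ to the union of the blocks of $\Gamma$. A site
with $\rho\geq1$ belongs to a unique component, and is called major or minor
according to the sign of that component.

\emph{The cut.} For $4\leq r\leq L-1$, let $O$ consist of the sites with
$\rho>r$ and the major sites with $\rho=r$. Its outer vertex boundary $D$
consists of minor sites with $\rho\in\{r-1,r\}$. These lie in good blocks
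adjacent to $\Gamma$, so the path is constant on $D$. Averaging \eqref{depth}
over $r$, we find for each path an $r$ such that
\[
\sum_{x\in D}\log(m_x/a)\leq X:=|\Gamma|\big(C_\ell L^{d-1}
+C\eta^{1+1/d}L^d\big).
\]
We have $|D|\leq CL^{d-1}|\Gamma|$ and $\sum_m(a/m)^2\leq C$. Hence at most
$e^{2X}C^{|D|}$ configurations on $D$ obey this bound.

Replacing such a configuration by $n=0$ does not decrease the weight of the path.
Let $O^\pm$ and $D^\pm$ be the parts of $O$ and $D$ in the components of sign
$\pm$. With $D$ empty, the weight factorizes over $O^+\cap\Lambda$, $O^-$ and
$R=\Lambda\setminus(O\cup D)$. Whether the blocks of $\Gamma$ are bad depends
only on the path in $R$. Let $Z_R^{\rm bad}$ be the weight of the paths in $R$
for which they all are.

\emph{The shift.} Move $O^-\cup D^-$ by $e_1$, and let $R'$ be the set that then
takes the place of $R$. Since $r\geq4$, the moved sites and their neighbors stay
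in their components, and in $\Lambda$. Hence $|R'|=|R|$,
$|\partial R'|=|\partial R|$ and $\chi_{R'}=\chi_R$. The empty sites now lie in
$B$, so the boundary condition of $R'$ is $\sigma$. By translation invariance,
$Z_\Lambda\geq Z_{O^+\cap\Lambda}Z_{O^-}Z_{R'}$. For given signs and $r$, the
probability in question is thus at most
\[
e^{2X}C^{|D|}Z_R^{\rm bad}/Z_{R'} .
\]

\emph{The bad blocks.} Split $\Gamma$ into the set $\Gamma_1$ of blocks involved
in a jump and the rest, $\Gamma_2$. Let $W'$ be $t^{-1/4}W_R$ with the terms
acting on the blocks of $\Gamma_2$ removed. Let $F$ be the product of
$e^{\gamma\cP_Q}$ over the cells of these blocks. One jump involves at most
$2^{d+1}$ blocks. The weight of the paths with a given splitting is therefore at
most
\[
t^{|\Gamma_1|/2^{d+3}}e^{-\gamma\eta L^d|\Gamma_2|}
\Tr\big(Fe^{-\beta(H_R-W')}\big).
\]
All cells of the blocks of $\Gamma$ belong to $\cQ(R)$. For small $t$, the
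bounds \eqref{up}, Lemma \ref{Lglue}(a) and \eqref{pen} give
\[
\chi_RZ_R^{\rm bad}\leq2^{|\Gamma|}e^{-\gamma\eta L^d|\Gamma|}
z_*^{|R|/\ell^d}e^{\delta_\ell|R|+C_\ell|\partial R|}.
\]
We bound $Z_{R'}$ by \eqref{low} with $K=K_\ell$. Since $|R|\leq CL^d|\Gamma|$
and $|\partial R|\leq CL^{d-1}|\Gamma|$, summation over the signs and $r$ bounds
the probability by
\[
\exp\Big\{L^d|\Gamma|\big(-\gamma\eta+C\eta^{1+1/d}+\delta_\ell
+C_\ell/L\big)\Big\}.
\]
The constant $\gamma$ does not depend on $\ell$. Choose $\eta$ small, then $\ell$
large, and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(ii) A block in the infinite component of good blocks is $K_{\ell,L}$-regular of
sign $+$. Any other block belongs to a contour or is separated from infinity by
one, by the connectivity fact above. For a given block there are at most $C^j$
such sets of size $j$. By Lemma \ref{Lpeierls}, their total probability is less
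than $\delta$ if $L$ is large and $t$ is small.

(i) For fixed $t$, every $\omega$ is $K$-regular for some $K$. Hence
\eqref{low}, \eqref{up}, Lemma \ref{Lglue}(a) and \eqref{rough} show that, for
every $a>0$ and small $t$,
\[
|\Lambda|^{-1}\log Z_\Lambda=\tfrac12\log(1/t)+\ell^{-d}\log z_*
+O(\delta_\ell)+o(1),\qquad N\to\infty .
\]
Let $a\geq1/2$, $a'=1/2-\varepsilon$ and $\mu'=2dUa'$. By \eqref{psi},
$\log\sup\psi\leq C\varepsilon^2$ for the parameter $a'$ and small
$\varepsilon>0$. Convexity of $\log Z_\Lambda$ in $\mu$ gives
\[
2dU\varepsilon\,\beta\sum_{x\in\Lambda}\nu_N[n_x]\leq
\log Z_\Lambda(\mu')-\log Z_\Lambda(\mu).
\]
Divide by $|\Lambda|$, and let $N\to\infty$, $t\to0$ and $\ell\to\infty$, in this
order. By Lemma \ref{Lgap}(a), the upper limit of the right side is at most
$C\varepsilon^2$. Now divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{The height field}\label{S5}

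\subsection{The field and the main statement}

Let $N$ be even and large. For $d\geq3$, let $\T=(\Z/N\Z)^d$. For $d=2$, let $\T$
be the quotient of $\Z^2$ by the lattice generated by $(N,N)$ and $(N,-N)$. From
now on $A$ and $B$ are the sublattices of $\T$. For $h\in\R^A$, with average
$\bar h$, put
\[
S_y=\sum_{x\sim y}e^{h_x},\qquad
\Phi(h)=\sum_{y\in B}\log S_y-\sum_{x\in A}h_x,\qquad
\mathcal Z_k=\int_{\{h_0=0\}}e^{-k\Phi}dh .
\]
The function $\Phi$ is convex and unchanged by adding a constant to $h$. Modulo
constants it grows linearly, so $\mathcal Z_k<\infty$ for $k>0$.

\begin{theorem}\label{T3}
Let $a<1/2$. There is $c_1>0$ such that, for every large $N$ and some interval
$I$ of length one,
\begin{equation}\label{pin}
\int_{\R^A}\mathbf 1\{\bar h\in I\}\,e^{-\Phi(h)}\prod_{y\in B}\psi(S_y)\,dh
\ \geq\ e^{c_1|\T|}\mathcal Z_1 .
\end{equation}
\end{theorem}

Let $\PP_k$ be the probability measure proportional to $e^{-k\Phi}$ on
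$\{\bar h=0\}$. We omit the subscript when $k=1$. By symmetry, $\E h=0$. For
$d=2$, define the symmetric operator $\cD$ on $\R^A$ by
\[
\langle f,\cD f\rangle=\sum_{y\in B}\sum_{x\sim y}(f_x-f_y)^2,\qquad
f_y:=\frac14\sum_{x\sim y}f_x .
\]
Its Fourier symbol is $\widehat\cD=4-(\cos\phi_1+\cos\phi_2)^2$, where
$\phi\in(\R/2\pi\Z)^2$. It vanishes only at $0$ and $(\pi,\pi)$. Near each of
these points it behaves like twice the squared distance to that point.

Theorem \ref{T3} rests on two lemmas, which are proven in the following
subsections.

\begin{lemma}\label{L3}
For $d\geq3$, there is $q\in(1,2)$ such that $\E e^{qh_0}\leq C$ for all large
$N$.
\end{lemma}

\begin{lemma}\label{L2}
Let $d=2$. Then $\Var\langle\cD f,h\rangle\leq C\langle f,\cD f\rangle$ for all
$f$. Furthermore, let $q=1.01$ and $\xi=(\cD(\cD+\zeta)^{-1}h)_0$. If $\zeta>0$
is small and $N\geq N_0(\zeta)$, then
\[
\E e^{q\xi}\leq\zeta^{-0.996(q-1)}(\E e^\xi)^q<\infty .
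\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\varepsilon=1/2-a$. By \eqref{psi},
\[
\log\psi(S)\geq\varepsilon S-\min\{S^2/24,S/2\}\geq\varepsilon S-S^q .
\]
On $\{\bar h=0\}$, let $T=0$ if $d\geq3$ and $T=\zeta(\cD+\zeta)^{-1}$ if $d=2$.
Put $\xi=(h-Th)_0$. Write the integration variable in \eqref{pin} as $h-Th+s$,
with $\bar h=0$ and $s\in I$. By Jensen's inequality, the logarithm of the ratio
of the integral to $\mathcal Z_1$ is at least
\begin{multline}\label{jensen}
\log\det(1-T)-\E[\Phi(h-Th)-\Phi(h)]\\
+|A|\inf_{s\in I}\big(2d\varepsilon e^s\E e^\xi-(2d)^qe^{qs}\E e^{q\xi}\big).
\end{multline}
For $d\geq3$, the first two terms vanish and $\E e^\xi\geq1$. By Lemma \ref{L3},
it is enough to take a fixed $I$ far to the left.

Let $d=2$. The Hessian of $\Phi$ is at most $\cD$, see \eqref{hess} below.
Integration by parts gives $\E\langle\nabla\Phi,Th\rangle=\Tr T\geq0$. By Lemma
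\ref{L2}, the covariance of $h$ is at most $C\cD^{-1}$. Hence
\[
\E[\Phi(h-Th)-\Phi(h)]\leq\tfrac12\E\langle Th,\cD Th\rangle\leq C\Tr T^2
\leq-C\log\det(1-T).
\]
As $N\to\infty$, the quantity $-|A|^{-1}\log\det(1-T)$ tends to the average of
$\log(1+\zeta/\widehat\cD)$, which is at most $C\zeta\log(1/\zeta)$. Choose $I$
so that $e^s\E e^\xi$ runs over $[\zeta^{0.998},e\zeta^{0.998}]$. By Lemma
\ref{L2}, the infimum in \eqref{jensen} is at least $\varepsilon\zeta^{0.998}$
for small $\zeta$. This exceeds $C\zeta\log(1/\zeta)$ once $\zeta$ is fixed small
enough.
\end{proof}

\subsection{Auxiliary facts and proof of Lemma \ref{L3}}

For $e=\langle x,y\rangle$ with $x\in A$, put $p_e=e^{h_x}/S_y$. These numbers
form a probability vector $p^y$ on the neighbors of $y$. The Hessian of $\Phi$ is
\begin{equation}\label{hess}
M=\sum_{y\in B}M^y,\qquad M^y=\operatorname{diag}p^y-p^y\otimes p^y ,
\end{equation}
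and $\langle v,M^yv\rangle$ is the variance of $v$ under $p^y$. The gradient in
$h$ of a function $F_y(p^y)$ is $M^y\nabla F_y$. The Brascamp--Lieb inequality
\cite{BL}, $\Var_kF\leq k^{-1}\E_k\langle\nabla F,M^{-1}\nabla F\rangle$, together
with the Cauchy--Schwarz inequality gives
\begin{equation}\label{BL}
\Var_k\sum_yF_y(p^y)\leq\frac1k\,\E_k\sum_y\sum_{e\ni y}
p_e\Big(\frac{\partial F_y}{\partial p_e}\Big)^2 .
\end{equation}
This remains true if the measure is tilted by the exponential of a linear
function.

We can restore the spins on $B$. Put $m_x=e^{h_x}$ on $A$ and, given $h$, let
the $m_y$, $y\in B$, be independent exponential variables with rates $S_y$. Put
$w_e=\log(m_xm_y)$. Under $\PP$, the law of $w$ is induced by
$\prod_ee^{-V_e}\prod_xdm_x/m_x$ with any one spin held fixed. Holding a spin on
the reflecting plane fixed, we see that this law is reflection positive for
reflections through planes of sites that no edge crosses. We may thus use the
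chessboard estimate \cite{FILS}, \cite[Theorem 5.8]{Bi}: if such planes cut the
torus into $j$ congruent boxes, and $F_i\geq0$ depends on the $i$th box, then
\[
\E\prod_iF_i\leq\prod_i(\E\widetilde F_i)^{1/j},
\]
where $\widetilde F_i$ is the product of the $j$ reflected copies of $F_i$.

A \emph{flow} is a real function $\theta$ on edges such that
$\sum_{e\ni y}\theta_e=0$ for each $y\in B$. For a flow,
\[
\xi_\theta:=\sum_e\theta_ew_e=\sum_e\theta_e\log p_e
=\sum_{x\in A}h_x\sum_{e\ni x}\theta_e
\]
is a centered linear function of $h$.

\begin{proof}[Proof of Lemma \ref{L3}]
Suppose that $\theta$ is supported on at most $j$ edges and that
$\delta-1/(2d)\leq\theta_e\leq1$, with $\delta>0$. Then
\begin{equation}\label{crude}
\E\exp\sum_e\theta_ew_e\leq C_{\delta,j}.
\end{equation}
Indeed, share each term equally among the unit cubes containing its edge, and
apply the chessboard estimate. Each reflected product is again of the form
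$\exp\sum\theta'_ew_e$, with $\theta'$ in the same range. Its unnormalized
integral is at most $C_\delta^{|\T|}$, by integration along a spanning tree. The
normalizing constant is at least $c^{|\T|}$. This proves \eqref{crude}.

Two neighbors $x,x'$ of $y$ are joined in $\Z^d$ by $2d$ edge-disjoint paths.
Along each path, $h_{x'}-h_x$ is an alternating sum of the $w_e$. Averaging over
the paths and using \eqref{crude}, we get $\E e^{3(h_{x'}-h_x)/4}\leq C$. Thus
$\E p_e^{-3/4}\leq C$.

For any flow $\theta$, write
\[
\xi_\theta=\sum_e\theta_e\log(p_e+|\theta_e|)
-\sum_e\theta_e\log(1+|\theta_e|/p_e),
\]
and put $s=\sum_e|\theta_e|^{7/4}$. The second sum has $L^1$-norm at most $Cs$.
Since $p/(p+|\theta|)^2\leq p^{-3/4}|\theta|^{-1/4}$, the first sum has variance
at most $Cs$ by \eqref{BL}. As $\xi_\theta$ is centered,
$\E|\xi_\theta|\leq C(s+\sqrt s)$. The law of $\xi_\theta$ is log-concave, so
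Borell's lemma \cite{Bo} gives
\begin{equation}\label{far}
\E\exp\big(c|\xi_\theta|/(s+\sqrt s)\big)\leq2 .
\end{equation}

Let $G$ solve $-\Delta G=\mathbf 1_{\{0\}}-\mathbf 1_A/|A|$ on $\T$, where
$\Delta$ is the graph Laplacian. Put $\theta_{\langle x,y\rangle}=G(x)-G(y)$ for
$x\in A$. This is a flow with $\xi_\theta=h_0$. The standard gradient estimate
for the heat kernel shows that $|\theta_e|\leq C(1+|x|)^{1-d}$, and that
$\theta_e$ converges as $N\to\infty$ to the gradient of the Green function of
$\Z^d$. That gradient equals $1/(2d)$ on the edges at $0$. By the strong maximum
principle, it is strictly smaller in absolute value on all other edges. Hence
$\theta_e\geq-(1-\delta)/(2d)$ for some $\delta\in(0,1)$, all $e$ and all large
$N$.

Split $\theta=\theta'+\theta''$, where $\theta'$ keeps the edges whose odd
endpoint is within distance $r$ of $0$. By \eqref{crude},
$\E e^{(1+\delta)\xi_{\theta'}}\leq C_r$. Since $7(d-1)/4>d$, the sum
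$\sum|\theta''_e|^{7/4}$ tends to zero as $r\to\infty$, uniformly in $N$. For
large $r$, \eqref{far} and H\"older's inequality prove the lemma with
$q=1+\delta/2$.
\end{proof}

\subsection{Two inequalities for the planar field}

Let $d=2$. Write $s_j(y)=\sum_{e\ni y}p_e^j$ and
\[
\tau_k=1-\E_ks_2(y)=|A|^{-1}\E_k\Tr M,\qquad\tau=\tau_1 .
\]
We do not know the value of $\tau$. The next two lemmas give an upper and a lower
bound on the fluctuations in terms of it, and the two together suffice for every
possible value. The first improves, for our $\Phi$, the general bound
$\Var_k(k\Phi)\leq|A|$ for log-concave densities \cite{Ng,FMW}. It uses the same
$L^2$ method as \cite{Ng}.

\begin{lemma}\label{Lvar}
For all $k>0$,
\[
\frac{\Var_k\Phi}{|A|}\leq\frac1{k^2}
\Big(1-\frac{\tau_k}{3+2(1-\tau_k)/k}\Big),\qquad
\Big|\frac{d\tau_k}{dk}\Big|\leq2k^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm. Two sites of $A$ have at most two
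common neighbors. So $M_{xx}\leq1$, $|M_{xx'}|\leq1/2$ for $x'\neq x$, and
$\sum_{x'\neq x}|M_{xx'}|=M_{xx}$. Hence $\|M\|^2\leq\frac32\Tr M$. We also have
$\operatorname{div}M=\nabla\Tr M=-2\sum_yM^yp^y$.

Put $v^y=k\nabla\Phi+2p^y$ and $\Xi=\E_k\sum_y\langle v^y,M^yv^y\rangle$.
Integration by parts gives
\begin{align*}
k\,\E_k\langle\nabla\Phi,M\nabla\Phi\rangle
&=\E_k\|M\|^2-2\,\E_k\sum_y\langle\nabla\Phi,M^yp^y\rangle,\\
k\,\E_k\langle\nabla\Phi,M^yp^y\rangle
&=\E_k\operatorname{div}(M^yp^y)=\E_k[s_2+3s_2^2-4s_3].
\end{align*}
Moreover, $\langle p^y,M^yp^y\rangle=s_3-s_2^2\geq0$. Therefore
\[
\Xi=k\,\E_k\|M\|^2+2|A|\,\E_k[s_2+s_2^2-2s_3]
\leq k\,\E_k\|M\|^2+2|A|\tau_k(1-\tau_k),
\]
where we used $s_3\geq s_2^2$ and Jensen's inequality.

Let $u$ be smooth and compactly supported on $\{\bar h=0\}$, extended to $\R^A$
so as to be invariant under adding constants. Put
$\mathcal Lu=-\Tr\nabla^2u+k\langle\nabla\Phi,\nabla u\rangle$. Then
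\[
\E_k(\mathcal Lu)^2=\E_k\|\nabla^2u\|^2+k\,\E_k\langle\nabla u,M\nabla u\rangle .
\]
Such functions $\mathcal Lu$ are dense among the centered elements of
$L^2(\PP_k)$, see \cite{CFM}. For any $s\in\R$, integration by parts gives
\[
\E_k[\Phi\,\mathcal Lu]=\frac1k\E_k\Tr\nabla^2u
=\E_k\Tr\big[(k^{-1}-sM)\nabla^2u\big]
+s\,\E_k\sum_y\langle M^yv^y,\nabla u\rangle .
\]
By the Cauchy--Schwarz inequality and density,
\begin{align*}
\Var_k\Phi&\leq\E_k\|k^{-1}-sM\|^2+s^2\,\Xi/k\\
&\leq|A|\Big(\frac1{k^2}-\frac{2s\tau_k}k
+s^2\tau_k\Big(3+\frac{2(1-\tau_k)}k\Big)\Big).
\end{align*}
Minimization over $s$ proves the first bound. The second follows from
$|A|\,d\tau_k/dk=-\Cov_k(\Tr M,\Phi)$, because $\Var_k\Tr M\leq4|A|/k$ by
\eqref{BL}.
\end{proof}

Number the neighbors of $y\in B$ cyclically by $1,\dots,4$.

\begin{lemma}\label{Lstiff}
One has $\tau\leq3/5$. If $v_1+v_2+v_3+v_4=0$, then
\[
\E\langle v,M^yv\rangle\leq\frac{1+\tau}8|v|^2+\frac1{16}(v_1-v_2+v_3-v_4)^2 .
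\]
\end{lemma}

\begin{proof}
Hold a spin in $B$ fixed. For $i\neq j$, condition on $m_i+m_j$ and on all other
spins. This determines $p_i+p_j$. The ratio $r=(p_i-p_j)/(p_i+p_j)$ has density
proportional to $e^{sr}$ on $[-1,1]$, for some $s\in\R$. The density of $|r|$ is
thus non-decreasing, and the conditional mean of $r^2$ is at least $1/3$. So
$3\,\E(p_i-p_j)^2\geq\E(p_i+p_j)^2$. With $\alpha=\E p_i^2=(1-\tau)/4$, this
reads $\E p_ip_j\leq\alpha/2$. Summing over $j$ gives $1/4=\E p_i\leq5\alpha/2$,
that is, $\tau\leq3/5$.

If $v_3=-v_1$ and $v_4=-v_2$, the symmetries of $\T$ give
\[
\E\langle v,M^yv\rangle=\Big(\frac14-\frac12\E(p_1-p_3)^2\Big)|v|^2
\leq\Big(\frac14-\frac\alpha2\Big)|v|^2=\frac{1+\tau}8|v|^2 .
\]
A general $v$ is the orthogonal sum of such a vector and $s(1,-1,1,-1)$, where
$s=(v_1-v_2+v_3-v_4)/4$. The second vector contributes at most $s^2$. The mixed
term has mean zero, by the point reflection at $y$.
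\end{proof}

\subsection{Proof of Lemma \ref{L2}}

\emph{The upper bound.} The diagonal lines $x_1\pm x_2\in\Z$ cut $\T$ into
$(2N)^2=4|A|$ squares, each containing exactly one edge. The chessboard estimate
for these lines gives, for $\theta_e>-1/4$,
\begin{equation}\label{chess}
\log\E\exp\sum_e\theta_ew_e\leq\sum_eF(\theta_e),\qquad
F(s)=\frac1{4|A|}\log\E\exp\Big(s\sum_ew_e\Big).
\end{equation}
Put $k=1+4s$. After integration over $B$, the last expectation equals
$\Gamma(k)^{|A|}\mathcal Z_k/\mathcal Z_1$, where $\Gamma$ is now Euler's
function. Hence
\[
F''(s)=4\big((\log\Gamma)''(k)+|A|^{-1}\Var_k\Phi\big).
\]
By Lemma \ref{Lvar}, uniformly in $N$ and $s\in[-0.24,1]$,
\begin{equation}\label{Rplus}
F''(s)\leq R_++C|s|,\qquad
R_+=4\Big(\frac{\pi^2}6+1-\frac\tau{5-2\tau}\Big).
\end{equation}
For a flow, $\sum_e\theta_e=0$, so the linear part of $F$ drops out of
\eqref{chess}. Comparison of the second order terms gives
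$\Var\xi_\theta\leq R_+\sum_e\theta_e^2$. For
$\theta_{\langle x,y\rangle}=f_x-f_y$, this is the first claim of the lemma.

\emph{The flow.} Let $G=(\cD+\zeta)^{-1}\mathbf 1_{\{0\}}$, extended to $B$ by
averaging, and let $\theta_{\langle x,y\rangle}=G_x-G_y$. Then $\xi=\xi_\theta$.
Put $\cG=\sum_e\theta_e^2=\langle G,\cD G\rangle$. For $N\geq N_0(\zeta)$,
\begin{equation}\label{fourier}
\cG=\frac{\log(1/\zeta)}{4\pi}+O(1),\qquad\sum_e\theta_e^4\leq C,\qquad
\sum_{y\in B}(\theta^y_1-\theta^y_2+\theta^y_3-\theta^y_4)^2\leq C,
\end{equation}
where $\theta^y_i$ are the values of $\theta$ on the edges at $y$. Indeed, as
$N\to\infty$, the first and the third quantities tend to the averages of
$\widehat\cD/(\widehat\cD+\zeta)^2$ and of the bounded function
$4(\cos\phi_1-\cos\phi_2)^2/(\widehat\cD+\zeta)^2$, respectively. For each
direction of edges, the Fourier transform of $\theta$ is bounded by
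$C\widehat\cD^{-1/2}\in L^{4/3}$. The second bound thus follows from the
Hausdorff--Young inequality.

On $\T$, the flow $\theta$ is the periodization of its summable analogue on
$\Z^2$. As $\zeta\to0$, the latter converges uniformly to
$(\mathfrak a(y)-\mathfrak a(x))/4$, by dominated convergence of the Fourier
transforms. Here $\mathfrak a$ is the potential kernel of simple random walk. By
\cite[\S15]{Sp},
\[
\mathfrak a(0,0)=0,\quad\mathfrak a(1,0)=1,\quad\mathfrak a(1,1)=4/\pi,\quad
\mathfrak a(2,0)=4-8/\pi .
\]
The limit is thus $1/4$ on the edges at $0$. The function
$\mathfrak a(\cdot+e_1)-\mathfrak a(\cdot)$ is harmonic off $\{0,-e_1\}$ and
vanishes at infinity. By the maximum principle and the values above, on all other
edges the limit has absolute value at most $(3-8/\pi)/4<0.114$.

Consequently, for small $\zeta$ and large $N$, we have $s\theta_e\in[-0.24,1]$
for all $e$ and $0\leq s\leq2.1$. Put $\Psi(s)=\log\E e^{s\xi}$. By
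\eqref{fourier}, $\sum|\theta_e|^3\leq C\sqrt\cG$. So \eqref{chess} and
\eqref{Rplus} yield
\begin{equation}\label{Psiup}
0\leq\Psi(s)\leq\tfrac12s^2R_+\cG+C\sqrt\cG,\qquad0\leq s\leq2.1 .
\end{equation}
In particular, $\Psi'(2)\leq C\cG$ by convexity.

\emph{The lower bound.} Let $\E^s$ be the expectation for $\PP$ tilted by
$e^{s\xi}$, $0\leq s\leq2$. Let $X$ be the derivative of $\Phi-s\xi$ in the
direction $G$, and let $Y=\langle G,MG\rangle$. Integration by parts gives
$\E^sX=0$, $\E^s[X\xi]=\cG$ and $\E^sX^2=\E^sY$. Hence we have the
Cram\'er--Rao bound
\[
\Psi''(s)=\Var^s\xi\geq\cG^2/\E^sY .
\]
Since $Y=\sum_y\langle\theta^y,M^y\theta^y\rangle$, Lemma \ref{Lstiff} and
\eqref{fourier} give
\[
\E Y\leq\cG/R_-+C,\qquad R_-=8/(1+\tau).
\]
By \eqref{BL}, $\Var^sY\leq C\sum_e\theta_e^4\leq C$. Thus
$|\frac d{ds}\E^sY|=|\Cov^s(Y,\xi)|\leq C\sqrt{\Psi''(s)}$. As $\Psi'(0)=0$,
integration gives $\E^sY\leq\E Y+C\sqrt{\Psi'(2)}\leq\E Y+C\sqrt\cG$. Therefore
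\[
\Psi''(s)\geq v:=R_-\cG-C\sqrt\cG,\qquad0\leq s\leq2 .
\]

\emph{Comparison of the two bounds.} The function
$\widetilde\Psi(s)=\Psi(s)-vs^2/2$ is convex on $[0,2]$. It vanishes at $0$
together with its derivative, so it is non-negative. Hence
$\widetilde\Psi(q)\leq q\widetilde\Psi(1)+(q-1)\widetilde\Psi(2)$. By
\eqref{Psiup},
\[
\frac{\Psi(q)-q\Psi(1)}{q-1}\leq\Psi(2)-\Big(2-\frac q2\Big)v
\leq\Big(2R_+-\frac32R_-+0.04\Big)\cG+C\sqrt\cG,
\]
where we used $q=1.01$ and $R_-\leq8$. Now
\[
2R_+-\frac32R_-=8\Big(\frac{\pi^2}6+1-\frac\tau{5-2\tau}
-\frac3{2(1+\tau)}\Big).
\]
This function of $\tau$ is concave and has a positive derivative at $3/5$, so it
increases on $[0,3/5]$. By Lemma \ref{Lstiff},
\begin{equation}\label{num}
2R_+-\frac32R_-\leq8\Big(\frac{\pi^2}6+1-\frac3{19}-\frac{15}{16}\Big)<12.4 .
\end{equation}
Since $12.44/(4\pi)<0.996$, it follows from \eqref{fourier} that
\[
\Psi(q)-q\Psi(1)\leq0.996\,(q-1)\log(1/\zeta)
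\]
for small $\zeta$ and $N\geq N_0(\zeta)$. This is the second claim of the lemma.
\qed

\end{document}
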